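\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dv}{\operatorname{div}_\Sigma}
\begin{document}

\begin{center}
{\bf\Large Minimal Black Hole Mass on Fuzzy Space\\ without Spherical Symmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}
\begin{center}{\bf\Large ABSTRACT}\end{center}
A source smeared by a fuzzy space is known to form a spherical black hole only above a critical mass. We remove the assumption of symmetry, both from the matter and from the horizon. We take conformally flat, time-symmetric initial data made of smeared particles at arbitrary positions. We prove that a horizon of any shape or topology needs at least the mass at which a single particle forms one, and that equality requires all the particles to coincide. This holds for every bounded profile in four or more space dimensions. In three dimensions it holds whenever the spherical mass--radius curve is convex, which includes the exponential and Gaussian sources. For every bounded profile in three dimensions we obtain the lower bound of four times the static critical mass, and the factor four is optimal. Finally we show that, among all rotation-invariant states of fuzzy three-space, the exponential source alone gives the lightest horizon, and that a mass gap persists for states without symmetry.

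\section{Introduction}
A particle on a noncommutative space cannot be concentrated at a point. On the Moyal space the coherent state approach turns it into a Gaussian distribution [2]. For the fuzzy algebra
\begin{equation}\label{alg}
[X_i,X_j]=ih\,\epsilon_{ijk}X_k ,
\end{equation}
Huang [1] proposed instead the exponential profile
\begin{equation}\label{exp}
f(r)\propto e^{-r/\ell},
\end{equation}
with $\ell=h$. He obtained it by an approximate calculation on the fuzzy two-sphere and assumed it in higher dimensions. Kov\'a\v cik [3] later derived \eqref{exp}, with $\ell=h/2$, from the vacuum state of fuzzy three-space.

Let us recall the main gravitational consequence. In $n$ space dimensions let $m(r)$ be the fraction of the source inside the radius $r$. The static solution of mass $M$ has $-g_{00}=1-2Mm(r)/r^{n-2}$. It has a horizon only if
\begin{equation}\label{Ms}
M\ge M_s\equiv\min_{r>0}\frac{r^{n-2}}{2m(r)} .
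\end{equation}
For \eqref{exp} with $n=3$ one has $M_s\approx2.57\,\ell$ [1,3]. Huang also gave a criterion for the existence of such a critical mass with a general profile. Further profiles and dimensions are treated in [4].

These results concern one spherical source and a round horizon. They do not show that fuzziness forbids a light black hole, since a less symmetric arrangement of smeared particles, or another quantum state, might form a distorted horizon with less mass. In this paper we settle the question for arbitrary arrangements in initial data of Brill--Lindquist type [5], and we find the exact minimal mass.

Sharp conditions for trapped surfaces are known in spherical symmetry [6]. The nonspherical criteria of Malec and of Malec and Xie [7] apply to convex level surfaces of the conformal factor. Without any such assumption, horizons are excluded when the mass is small compared with a curvature bound [8], and they have been located for well separated point masses [9]. To our knowledge, no earlier result gives the exact threshold for smeared matter with no hypothesis on its arrangement or on the surface.

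Our method is to multiply the horizon equation by the Euclidean mean curvature of the horizon and to integrate. The result is linear in the sources, so each particle can be estimated about its own centre. For that estimate we use the radial vector field of Simon's monotonicity formula [10]. This produces weighted inequalities of Willmore type, different from those of [11], which rest on a Bakry--\'Emery curvature bound.

In section 2 we set up the initial data. In section 3 we prove the weighted inequalities. In section 4 we obtain the minimal mass for a general source (Theorem 1). In section 5 we apply it to the states of fuzzy space (Theorem 2). Section 6 discusses the scope of the results.

\section{Initial Data with Smeared Sources}
\subsection{Many Sources}
Let $n\ge3$. A \emph{profile} is a bounded radial function $f\ge0$ on $\mathbb R^n$ with integral one. Its mass function and potential are
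\begin{equation}
m(r)=\int_{|x|<r}f\,d^nx,\qquad V(r)=(n-2)\int_r^\infty\frac{m(\sigma)}{\sigma^{n-1}}\,d\sigma .
\end{equation}
Thus $V=|x|^{2-n}*f$ is a positive $C^1$ function on $\mathbb R^n$. Since $m$ is nondecreasing,
\begin{equation}\label{Vm}
V\ge m\,r^{2-n},\qquad 0\le-rV'\le(n-2)V .
\end{equation}

The positions of the particles are described by a compactly supported probability measure $\mu$, discrete or continuous. The smeared density is $\rho=M f*\mu$. With $V_y(x)=V(|x-y|)$, we take zero extrinsic curvature and the metric
\begin{equation}\label{data}
g=\phi^{4/(n-2)}\,\delta,\qquad \phi=1+\frac M2\int V_y\,d\mu(y).
\end{equation}
These are the Brill--Lindquist data with each point mass replaced by a smeared one. The ADM mass is $M$, in the units of \eqref{Ms}. For $n=3$ the Hamiltonian constraint reads $\Delta\phi=-2\pi\rho$, and the energy density is $\phi^{-5}\rho$.

In \eqref{Ms} the profile is a function of the areal radius, which has no meaning without symmetry. In \eqref{data} it is a function of the flat background distance. The two critical masses therefore differ, and we relate them below.

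By a \emph{horizon} we mean any closed, connected, immersed $C^2$ hypersurface $\Sigma$ that is minimal for $g$. This includes every smooth component of an apparent horizon. Let $\nu$ be a local Euclidean unit normal and $H=\dv\nu$ the Euclidean mean curvature. The horizon equation is
\begin{equation}\label{hor}
\phi H+b\,\partial_\nu\phi=0,\qquad b=\frac{2k}{n-2},\qquad k=n-1 .
\end{equation}

\subsection{A Single Source}
Take $\mu$ to be a point mass. The centred sphere of radius $r$ solves \eqref{hor} exactly when $MT(r)=1$, where
\begin{equation}
T(r)=\frac{m(r)}{r^{n-2}}-\frac{V(r)}2 .
\end{equation}
The function $T$ is continuous, is negative at $r=0$, and is asymptotic to $r^{2-n}/2$ at infinity. It therefore has a positive maximum, and a round centred horizon exists exactly when
\begin{equation}\label{M0}
M\ge M_0\equiv\frac1{\max_r T(r)} .
\end{equation}
From \eqref{Vm} we get $M_0\ge4M_s$.

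We call $\psi_0=1+\frac12M_0V$ the critical conformal factor. By \eqref{M0} it satisfies
\begin{equation}\label{s}
0\le-\frac{2}{n-2}\,\frac{r\psi_0'}{\psi_0}\le1 ,
\end{equation}
with equality on the right at the maxima of $T$.

\section{Weighted Willmore Inequalities}
\subsection{The Functional $Q$}
Fix a closed, connected, immersed $C^2$ hypersurface $\Sigma\subset\mathbb R^n$. For a function $\psi$ of class $C^1$ near $\Sigma$, define
\begin{equation}
Q[\psi]=\int_\Sigma H\,(\psi H+b\,\partial_\nu\psi),\qquad W=Q[1]=\int_\Sigma H^2 .
\end{equation}
All integrals use the Euclidean area, and the integrands do not depend on the sign of $\nu$. We have $W>0$, because $H\ne0$ at a point of $\Sigma$ farthest from the origin.

If $\Sigma$ is a horizon of \eqref{data}, then \eqref{hor} and linearity give
\begin{equation}\label{lin}
0=Q[\phi]=W+\frac M2\int Q[V_y]\,d\mu(y).
\end{equation}
So it is enough to bound $Q$ from below on functions that are radial about one point $y$.

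We write $r=|x-y|$, $\hat r=(x-y)/r$ and $c=\hat r\cdot\nu$. We use the first variation formula, and the tangential divergence of a radial field:
\begin{equation}\label{fv}
\int_\Sigma\dv Y=\int_\Sigma H\,Y\cdot\nu,\qquad
\dv(\xi(r)\hat r)=\xi'(1-c^2)+\frac\xi r\,(k-1+c^2).
\end{equation}

\subsection{Three Dimensions}
\begin{lemma}
Let $n=3$, let $\psi=\psi(r)$ be $C^1$ near $\Sigma$, and put $q=-2r\psi'$. For every constant $a>0$,
\begin{equation}\label{L1}
Q[\psi]\ge\int_\Sigma\Big(\psi-\frac{(q+a)^2}{4a}\Big)H^2 .
\end{equation}
\end{lemma}
\begin{proof}
For $Y=(x-y)/(r^2+\varepsilon^2)$ we find
\[
\dv Y=\frac{2(\varepsilon^2+r^2c^2)}{(r^2+\varepsilon^2)^2}\ge2(Y\cdot\nu)^2 .
\]
The function $t=c/r$ is bounded on $\Sigma$. This is true also if $y\in\Sigma$, since then $(x-y)\cdot\nu=O(r^2)$. Letting $\varepsilon\to0$ in \eqref{fv} gives Simon's inequality
\[
\int_\Sigma(Ht-2t^2)\ge0 .
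\]
Now $b=4$ and $4\partial_\nu\psi=-2qt$. Subtracting $2a$ times the last integral from $Q[\psi]$, we obtain
\[
Q[\psi]\ge\int_\Sigma\big[\psi H^2-2(q+a)Ht+4at^2\big].
\]
Minimizing the integrand over $t$ gives \eqref{L1}.
\end{proof}

\subsection{Higher Dimensions}
\begin{lemma}
Let $n\ge4$ and let $\psi=\psi(r)>0$ be $C^1$ on $\mathbb R^n$. Suppose that
\[
s\equiv-\frac2{n-2}\frac{r\psi'}{\psi}\in[0,1].
\]
Then $Q[\psi]\ge0$, and equality forces $\Sigma$ to be a sphere centred at $y$.
\end{lemma}
\begin{proof}
Put $p=(n-2)s/2$ and $Y=(k\psi/r)\,\hat r$. Then
\[
b\,\partial_\nu\psi=-\frac{ks\psi c}{r},\qquad Y\cdot\nu=\frac{k\psi c}r,\qquad
\dv Y=\frac{k\psi}{r^2}\big[kc^2+(n-3-p)(1-c^2)\big].
\]
Formula \eqref{fv} holds for $Y$ even if $y\in\Sigma$. Indeed, removing a ball of radius $\varepsilon$ about $y$ produces an error $O(\varepsilon^{k-2})$, and $k\ge3$. Adding $\int_\Sigma(\dv Y-HY\cdot\nu)=0$ to $Q[\psi]$ gives the identity
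\begin{equation}\label{L2}
Q[\psi]=\int_\Sigma\psi\left[\Big(\frac{kc}r-\frac{1+s}2H\Big)^2+\frac{(1-s)(3+s)}4H^2+k(n-3-p)\frac{1-c^2}{r^2}\right].
\end{equation}
All three terms are nonnegative, because $p\le(n-2)/2\le n-3$.

Suppose $Q[\psi]=0$. Where $H\neq0$, the second term gives $s=1$ and the first gives $H=kc/r$. Where $H=0$, the first term gives $c=0$. Hence $H=kc/r$ throughout. Applying \eqref{fv} to $\hat r/r$ then yields
\[
(k-2)\int_\Sigma\frac{1-c^2}{r^2}=0 .
\]
So $c^2=1$, and $r$ is constant on $\Sigma$.
\end{proof}
For $n=3$ the last term of \eqref{L2} has the wrong sign. This is why three dimensions need a separate argument.

\section{Minimal Mass for a General Smeared Source}
\subsection{Convex Profiles}
For $n=3$ we call a profile \emph{convex} if $m(r)>0$ for $r>0$ and $r/m(r)$ is a convex function. This says that the curve of mass against horizon radius of the static solution, $M=r_H/2m(r_H)$, is convex.

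\begin{lemma}
Let $n=3$ and let the profile be convex. Let $r_0$ maximize $T$, and put $q=-2r\psi_0'$ and $a=\psi_0(r_0)$. Then $4a\psi_0\ge(q+a)^2$, with equality only at $r=r_0$.
\end{lemma}
\begin{proof}
Choose the unit of length so that $r_0=1$. Put $u=\psi_0/a$, $z=q/a$ and $w=1/z$. Since $q=M_0m/r$, the function $w$ is convex. By the definition of $q$ and by \eqref{s},
\[
u'=-\frac z{2r},\qquad z\le u,\qquad u(1)=z(1)=1 .
\]
Thus $w\ge1/u$, with equality at $r=1$, where $(1/u)'=1/2$. It follows that $1/2$ is a subgradient of $w$ at $r=1$. Hence $w\ge(1+r)/2$ and $0<z<2$.

Consider the locally Lipschitz function $E=u+\log(2-z)$. Almost everywhere,
\[
E'=\frac{z^2}{2r(2-z)}\,(2rw'-2w+1).
\]
For $r<1$ we have $w'\le1/2$ and $2w\ge1+r$, so $E'\le0$. For $r>1$ convexity gives $1=w(1)\ge w+(1-r)w'$. Then $2rw'-2w+1\ge2w'-1\ge0$, so $E'\ge0$. Therefore $E\ge E(1)=1$.

Now put $v=1-z\in(-1,1)$. We have $\log(1+v)\le v-v^2/4$, with equality only at $v=0$, because the derivative of the right side minus the left side is $v(1-v)/[2(1+v)]$. Hence
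\[
u\ge1-\log(1+v)\ge\Big(1-\frac v2\Big)^2=\frac{(1+z)^2}4 ,
\]
which is the claim. Equality requires $z=u=1$. Since $u$ is strictly decreasing, this means $r=1$. At $r=0$ the inequality is strict, because $q=0$ and $\psi_0>a$ there.
\end{proof}

The class of convex profiles is large. Suppose that $m'$ is smooth, positive and log-concave. Put $d=rm'/m$ and $\sigma=-rm''/m'$. Log-concavity gives $m'(\tau r)\le m'(r)e^{\sigma(1-\tau)}$. Integrating over $0<\tau<1$ gives $d\ge\sigma/(e^\sigma-1)\ge1-\sigma/2$. Therefore
\begin{equation}
\Big(\frac rm\Big)''=\frac{m'}{m^2}\,(\sigma+2d-2)\ge0 .
\end{equation}
This covers every profile $f\propto r^je^{-(r/\ell)^\alpha}$ with $j\ge0$ and $\alpha\ge1$. The uniform ball is also convex. So are the Hayward and Bardeen profiles [12], for which $r/m$ equals $r+\ell^3/r^2$ and $(r^2+\ell^2)^{3/2}/r^2$ respectively.

\subsection{The Minimal Mass}
\begin{theorem}
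Suppose that the data \eqref{data} contain a horizon $\Sigma$.
\begin{enumerate}
\item[(a)] If $n\ge4$, or if $n=3$ and the profile is convex, then $M\ge M_0$. Equality requires that $\mu$ is a point mass and that $\Sigma$ is a sphere centred on it. Conversely, a single source has a horizon for every $M\ge M_0$.
\item[(b)] If $n=3$, then $M\ge4M_s$ for every profile. The factor $4$ cannot be increased.
\item[(c)] If $\Sigma$ lies in a ball of radius $R$, the lower bounds in (a) and (b) hold for the mass $M\mu(B)$ alone, where $B$ is the concentric ball of radius $(2n+1)R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M_1=M_0$ in case (a) and $M_1=4M_s$ in case (b). We claim that $Q[1+\frac12M_1V_y]\ge0$ for every $y$, that is,
\begin{equation}\label{key}
Q[V_y]\ge-\frac{2W}{M_1}.
\end{equation}
For $n\ge4$ this is Lemma 2 together with \eqref{s}. For a convex profile with $n=3$ it follows from Lemmas 1 and 3.

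In case (b), put $\psi=1+\frac12M_1V$. Then $q=M_1m/r\le2$ by \eqref{Ms}, and $\psi\ge1+q/2$ by \eqref{Vm}. With $a=2$ the weight in \eqref{L1} satisfies
\begin{equation}\label{a2}
\psi-\frac{(q+2)^2}8\ge\frac{4-q^2}8\ge0 .
\end{equation}
This proves \eqref{key}. Inserting it in \eqref{lin} gives $0\ge W(1-M/M_1)$, so $M\ge M_1$.

\emph{Equality in (a).} If $M=M_0$, then \eqref{key} is an equality for $\mu$-almost every $y$. For $n\ge4$, Lemma 2 shows that $\Sigma$ is a sphere centred at such a $y$. For $n=3$, Lemmas 1 and 3 show that the nonempty open set $\{H\ne0\}$ lies in the sphere $r=r_0$. On this set $H^2=4/r_0^2$, so the set is also closed and is all of $\Sigma$. A sphere has only one centre, so $\mu$ is a point mass. The converse is \eqref{M0}.

\emph{Optimality in (b).} For a uniform ball of radius $\ell$ we have $M_s=\ell/2$ and $\max T=T(\ell)=1/(2\ell)$. Hence $M_0=4M_s$.

\emph{Part (c).} It suffices to show that $Q[V_y]\ge0$ for $y\notin B$, since \eqref{lin} and \eqref{key} then give $M\mu(B)\ge M_1$. Put the origin at the centre of $B$. Formula \eqref{fv} with $Y=x$ gives $k|\Sigma|\le R\int_\Sigma|H|$. Combined with $(\int_\Sigma|H|)^2\le|\Sigma|W$, this gives
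\[
\int_\Sigma|H|\le RW/k .
\]
Let $V_+$ and $V_-$ be the maximum and minimum of $V_y$ on $\Sigma$. On $\Sigma$ we have $r\ge2nR$, so \eqref{Vm} gives $b|V'|\le kV_+/(nR)$. Hence
\[
Q[V_y]\ge W\,(V_--V_+/n).
\]
By \eqref{Vm} the function $r^{n-2}V$ is nondecreasing, and $r$ varies by at most $2R$ on $\Sigma$. Thus $V_+/V_-\le(1+1/n)^{n-2}<n$, and $Q[V_y]>0$.
\end{proof}

We add three comments.

1. The particles need not be identical. Suppose that species $j$ has total mass $M^{(j)}$, and that its profile obeys \eqref{key} with the constant $M_1^{(j)}$. Then \eqref{lin} shows that a horizon requires
\begin{equation}\label{sum}
\sum_j\frac{M^{(j)}}{M^{(j)}_1}\ge1 .
\end{equation}

2. For $n\le7$ the bounds in (a) and (b) also apply to trapped surfaces. Suppose a compact region has a boundary of negative outward mean curvature in $g$. Mollifying $\mu$ makes $g$ smooth and changes it little in $C^1$, so this property persists. Large coordinate spheres have positive mean curvature. In dimensions $3\le n\le7$ there is a smooth closed minimal hypersurface between two such barriers [13], and Theorem 1 applies to it.

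3. For $n\ge4$, Lemma 2 applies to any decreasing radial conformal factor with no trapped or minimal centred sphere. Hence \emph{every convex combination of such factors, with arbitrary centres, is free of horizons}. In particular one may superpose the static solutions of [1] with $M<M_s$, written in isotropic coordinates. For these $s=1-\sqrt{-g_{00}}\in[0,1)$.

\section{Black Holes on Fuzzy Space}
\subsection{Schwarzschild and Kaluza--Klein Thresholds}
For the exponential source \eqref{exp}, put $\zeta=r/\ell$ and let $\gamma$ be the lower incomplete gamma function. Then
\begin{equation}\label{Texp}
m=\frac{\gamma(n,\zeta)}{\Gamma(n)},\qquad
T=\frac{\zeta^{2-n}\gamma(n,\zeta)-(1+\zeta)e^{-\zeta}}{2\,\Gamma(n)\,\ell^{n-2}} .
\end{equation}
The condition $T'=0$ reads $(n-2)\gamma(n,\zeta)=2\zeta^ne^{-\zeta}$. It has exactly one positive root $\zeta_0$, because $\zeta^{-n}e^\zeta\gamma(n,\zeta)$ increases from $1/n$ to infinity.

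Theorem 1(a) applies in every dimension $n\ge3$. The least mass of any arrangement that has a horizon is therefore
\begin{equation}
M_0=\frac{2(n-2)\Gamma(n)\,e^{\zeta_0}}{2\zeta_0^2-(n-2)(1+\zeta_0)}\;\ell^{n-2}.
\end{equation}
For $n=3$ the root solves $e^{\zeta}=1+\zeta+\zeta^2/2+\zeta^3$. This gives $\zeta_0\approx4.92$ and
\begin{equation}\label{129}
M_0\approx12.9\,\ell .
\end{equation}
Evaluating \eqref{Texp} at $\zeta=5$ gives the bound $M_0<13\,\ell$, which we use below.

The Gaussian source $f\propto e^{-r^2/4\theta}$ of [2] is covered in the same way. For $n=3$,
\[
M_0=\frac{2\sqrt{\pi\theta}\;e^{\eta^2}}{4\eta^2-1}\approx8.7\sqrt\theta ,
\]
where $\eta\approx1.85$ solves $\sqrt\pi\operatorname{erf}\eta=2(\eta+4\eta^3)e^{-\eta^2}$.

\subsection{General States of Fuzzy Three-Space}
Following [3], we realize \eqref{alg} by $X_i=\ell\,a^\dagger\sigma_ia$, with $\ell=h/2$, on the Fock space of two oscillators. The sector with $N$ quanta is the fuzzy sphere of spin $N/2$. The coherent state $|z\rangle$, $z\in\mathbb C^2$, has mean position $x_i=\ell z^\dagger\sigma_iz$, so that $r=\ell|z|^2$.

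Let $\varrho$ be a state with finite mean number of quanta. We define its smeared source to be $\langle z|\varrho|z\rangle$, averaged over the overall phase of $z$ and normalized with $d^3x$. For the vacuum this is the construction of [3], and it gives \eqref{exp}.

The phase average removes the terms between different sectors. The projection of $|z\rangle$ on sector $N$ has squared norm $e^{-\zeta}\zeta^N/N!$, and it is proportional to the spin coherent state $|\hat r\rangle$. The source is therefore a convex combination of the probability densities
\begin{equation}\label{fN}
f_N(x)=\frac{\zeta^Ne^{-\zeta}}{4\pi\ell^3(N+2)!}\,(N+1)\langle\hat r|\varrho_N|\hat r\rangle ,
\end{equation}
where $\varrho_N$ is a normalized state in sector $N$. Here $0\le\langle\hat r|\varrho_N|\hat r\rangle\le1$, and its angular mean is $1/(N+1)$.

\begin{theorem}
Let $\rho$ be a finite sum of such sources, each with its own state, mass and distribution of centres, and let $M$ be the total mass. Put $\phi=1+\frac12|x|^{-1}*\rho$, and suppose that $\phi^4\delta$ has a horizon.
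\begin{enumerate}
\item[(a)] If the states are rotation invariant, then $M\ge M_0\approx12.9\,\ell$. Equality occurs only for the exponential source at a single centre.
\item[(b)] For arbitrary states, $M\ge2(3e^2)^{1/6}\,\ell\approx3.35\,\ell$.
\end{enumerate}
\end{theorem}
\begin{proof}
We treat each $f_N$ as a species in \eqref{sum}. The sum over $N$ may be taken term by term, because the potentials and their gradients are uniformly bounded. The sector $N=0$ obeys \eqref{key} with $M_1=M_0$.

(a) For an invariant state $f_N$ is radial, with mass function $m_N=e^{-\zeta}\sum_{j\ge N+3}\zeta^j/j!$. So $m_N\le m_1$ for $N\ge1$. The maximum of $m_1/\zeta$ is attained where $m_1=\zeta\,dm_1/d\zeta$, that is, at the unique positive root of
\[
e^\zeta=1+\zeta+\frac{\zeta^2}2+\frac{\zeta^3}6+\frac{\zeta^4}6 .
\]
At $\zeta=4.8$ the left side is below $122$ and the right side is above $124$, so the root exceeds $4.8$. The maximum equals $\zeta^3e^{-\zeta}/6$ at the root, and is therefore less than $0.152$. Hence every sector $N\ge1$ obeys \eqref{key} with
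\[
M_1=4M_s>\frac{2\ell}{0.152}>13\,\ell>M_0 .
\]
Now \eqref{sum} gives $M\ge M_0$, strictly unless only $N=0$ occurs. In that case Theorem 1(a) gives the equality statement.

(b) Let $F$ be any bounded probability density. Put
\[
V_F=|x|^{-1}*F,\qquad I=\sup_x\int\frac{F(y)}{|x-y|^2}\,d^3y .
\]
For $y\notin\Sigma$ and $\lambda>0$, apply Lemma 1 with $a=2$ to $\psi=1+\lambda/(2r)$. The weight equals $(4-\lambda^2/r^2)/8$. Integrating against $F(y)\,d^3y$ gives
\[
Q[1+\tfrac12\lambda V_F]\ge\tfrac18\,(4-\lambda^2I)\,W .
\]
So $V_F$ and its translates obey \eqref{key} with $M_1=2/\sqrt I$.

If $F\le\kappa/4\pi$, the integral defining $I$ is largest when $F$ fills a ball about $x$ at its maximal value. This gives $I\le(3\kappa^2)^{1/3}$. For $N\ge1$, equation \eqref{fN} gives
\[
4\pi\ell^3f_N\le\frac{N^Ne^{-N}}{(N+2)\,N!}\le\frac1{3e},
\]
because $N^Ne^{-N}/N!$ decreases with $N$. Hence $I\le(3e^2)^{-1/3}\ell^{-2}$, and these sectors have $M_1\ge2(3e^2)^{1/6}\ell$. The vacuum sector has the larger constant $M_0$, so \eqref{sum} completes the proof.
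\end{proof}

\section{Discussion}
The critical mass of a fuzzy black hole was found in [1,3] for one spherical source. We have shown that the mass gap does not depend on that symmetry. In the data \eqref{data}, no arrangement of exponential or Gaussian sources forms a horizon, of any shape, with less mass than a single source needs. The required mass must lie near the horizon, so distant matter cannot supply it. In four or more space dimensions the same is true for every bounded profile. The exponential source is also singled out by an extremal property: it alone gives the lightest horizon among the rotation-invariant states of fuzzy three-space.

As in [1--3], the fuzziness enters only through the source, and gravity is classical. Our theorems concern conformally flat, time-symmetric slices, and they say nothing about later evolution or evaporation. Some restriction on the gravitational field is unavoidable, since vacuum waves alone can produce trapped surfaces [14], and such data can be rescaled to any mass.

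Two constants remain undetermined. For a nonconvex profile in three dimensions we know only that the minimal mass lies between $4M_s$ and $M_0$. For states without rotation invariance we know only that it lies between the value in Theorem 2(b) and \eqref{129}.

\begin{center}{\bf REFERENCES}\end{center}
\begin{enumerate}
\item W.-H. Huang, ``Quantum Field, Thermodynamics and Black Hole on Coherent State Representation of Fuzzy Space,'' arXiv:1003.1040.
\item A. Smailagic and E. Spallucci, J. Phys. A36 (2003) L467 [hep-th/0307217];\\ P. Nicolini, A. Smailagic and E. Spallucci, ``Noncommutative geometry inspired Schwarzschild black hole,'' Phys. Lett. B632 (2006) 547 [gr-qc/0510112].
\item S. Kov\'a\v cik, ``$R^3_\lambda$ inspired black holes,'' arXiv:1504.04460.
\item T. G. Rizzo, ``Noncommutative Inspired Black Holes in Extra Dimensions,'' JHEP 0609 (2006) 021 [hep-ph/0606051];\\ S. Kobayashi, ``Regular Black Holes and Noncommutative Geometry Inspired Fuzzy Sources,'' arXiv:1603.09248.
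\item D. R. Brill and R. W. Lindquist, ``Interaction energy in geometrostatics,'' Phys. Rev. 131 (1963) 471.
\item P. Bizo\'n, E. Malec and N. \'O Murchadha, Phys. Rev. Lett. 61 (1988) 1147.
\item E. Malec, Phys. Rev. Lett. 67 (1991) 949;\\ E. Malec and N. Xie, ``Brown-York mass and the hoop conjecture in non-spherical massive systems,'' arXiv:1503.01354.
\item P. T. Chru\'sciel, J. Corvino and J. Isenberg, ``Construction of N-body time-symmetric initial data sets in general relativity,'' arXiv:0909.1101. For other nonexistence results see P. Miao, math/0601480.
\item C. Sormani and I. Stavrov Allen, ``Geometrostatic Manifolds of Small ADM Mass,'' arXiv:1707.03008.
\item L. Simon, ``Existence of surfaces minimizing the Willmore functional,'' Comm. Anal. Geom. 1 (1993) 281.
\item G. Wu and J.-Y. Wu, ``Willmore-type inequalities for closed hypersurfaces in weighted manifolds,'' arXiv:2404.16286.
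\item S. A. Hayward, Phys. Rev. Lett. 96 (2006) 031103;\\ J. M. Bardeen, in Proceedings of GR5, Tbilisi (1968).
\item M. Eichmair, ``The Plateau problem for marginally outer trapped surfaces,'' J. Differential Geom. 83 (2009) 551.
\item R. Beig and N. \'O Murchadha, ``Trapped surfaces due to concentration of gravitational radiation,'' Phys. Rev. Lett. 66 (1991) 2421.
\end{enumerate}
\end{document}
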